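\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fo}{\mathbb{F}^{\circ}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}

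\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cl}{Claim}
\numberwithin{equation}{section}

\title{A local Iitaka--Severi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a germ of a normal complex algebraic variety has, up to isomorphism, only finitely many normal finite images of a given degree. We also bound the degree when the image carries a pluricanonical form of given weight with an isolated non-logarithmic pole. As a consequence, such a germ is a finite cover of only finitely many isolated Gorenstein singularities that are not log canonical.
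\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex projective variety. The Iitaka--Severi theorem says that $V$ dominates only finitely many varieties of general type, up to birational equivalence. It follows from the work of Maehara \cite{Mae} and the boundedness of pluricanonical maps \cite{HM,Tak}; see \cite{BJR} for a recent extension.

An isolated Gorenstein singularity behaves like a variety of general type when it is not log canonical. This is exactly the case in which its volume, introduced by Wahl \cite{Wah} for surfaces and by Boucksom--de Fernex--Favre \cite{BdFF} and Fulger \cite{Ful} in general, is positive. The local form of the Iitaka--Severi problem is therefore the following.

\begin{ques}\label{q:main}
Let $Y$ be a normal isolated singularity. Are there only finitely many isomorphism classes of isolated Gorenstein singularities $X$ that are not log canonical and admit a finite surjective morphism $Y\to X$?
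\end{ques}

Earlier work bounds the degree of such a morphism $f$. The inequality $\Vol(Y)\geq\deg(f)\Vol(X)$ is proved in \cite{Wah,BdFF,Ful}, and a version for non-isolated singularities in \cite{Yos}. A uniform positive lower bound for $\Vol(X)$ is due to Ganter \cite{Gan} for surfaces and to Zhang \cite[Theorem 3.3]{Zha} in all dimensions. These results do not control the isomorphism class of $X$. We know of no printed formulation of Question \ref{q:main}, and of no earlier answer to it, even in dimension two.

We answer the question affirmatively in every dimension, and we do not need either singularity to be isolated or $\Q$-Gorenstein. Let $\lambda_r(X)$ be the dimension of the space of $r$-canonical forms on $X$ that are logarithmic away from the closed point, modulo those that are logarithmic everywhere (Definition \ref{def:lambda}). A singularity is called \emph{algebraic} if it is a germ of an algebraic variety. Every isolated singularity is algebraic.

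\begin{thm}[Theorem \ref{thm:main}]\label{intro:main}
Let $Y$ be a normal algebraic singularity and let $r$ be a positive integer. Up to isomorphism, there are only finitely many normal singularities $X$ with $\lambda_r(X)>0$ that admit a finite surjective morphism $Y\to X$.

In particular, there are only finitely many such images $X$ for which $rK_X$ is Cartier and the non-log-canonical locus is the closed point.
\end{thm}

The morphisms and their targets may be analytic or formal. Theorem \ref{intro:main} combines two statements. The first extends the degree bound recalled above.

\begin{thm}[Theorem \ref{thm:degree}]\label{intro:degree}
There is a constant $v_{n-1}>0$, depending only on $n$, with the following property. If $f\colon Y\to X$ is a finite surjective morphism of $n$-dimensional normal singularities and $\lambda_r(X)>0$, then
\[
\deg(f)\leq \frac{r\Vol(Y)}{v_{n-1}}.
\]
\end{thm}

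The second is the main new ingredient. It assumes nothing about the target beyond normality.

\begin{thm}[Theorem \ref{thm:finite}]\label{intro:finite}
Let $Y$ be a normal algebraic singularity and let $d$ be a positive integer. Up to isomorphism, there are only finitely many normal singularities $X$ that admit a finite surjective morphism $Y\to X$ of degree at most $d$.
\end{thm}

For smooth $Y$, Theorem \ref{intro:finite} follows from the recent theorem of Liu \cite[Theorem 1.2 and Lemma 3.1]{Liu} that $X$ is then the quotient of a smooth germ by a group whose order divides the degree. No such description is available for general $Y$.

Let us outline the proof of Theorem \ref{intro:finite}. It is a standard observation that the trace of a derivation is a derivation, so that normal finite images of a fixed space do not vary in families. This gives finiteness modulo each power of the maximal ideal. For projective varieties, rigidity and boundedness would end the proof. For germs, one must still exclude sequences such as $xy=z^k$, whose members agree to higher and higher order. Finite determinacy (see \cite{CS}) does not help, since the limit need not be an isolated singularity.

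Given such a sequence of images, we consider the first order $\ell_k$ at which the $k$-th member differs from the limit. We detect the difference by a Taylor expansion at a point with coordinates in a valued field. After dividing the valuation by $\ell_k$ and passing to an ultralimit, the sequence becomes a deformation over a ring of generalized power series in a variable $t$, and the difference appears as the coefficient of $t$. The trace of $t\,d/dt$ shows that this coefficient is trivial, which is a contradiction.

\section{Log plurigenera}

This section fixes the terminology and recalls the invariants that we use.

\begin{conv}
A \emph{singularity} is a scheme $X=\Spec R$, where $R$ is a complete Noetherian normal local domain of dimension $n\geq2$ with coefficient field $\C$. Its closed point is denoted by $0$. All morphisms are over $\C$. We call $X$ \emph{algebraic} if $R$ is the completed local ring of a complex variety at a closed point. A finite surjective morphism $\Spec S\to\Spec R$ is a module-finite inclusion $R\subset S$, and its degree is $[\Frac S:\Frac R]$.
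\end{conv}

Analytic germs with isomorphic completions are isomorphic \cite{Art68}, so our results apply to them. Isolated singularities are algebraic by \cite{Art69}. Differential forms on schemes of finite type over $R$ are understood as in \cite[Appendix A]{dFEM}.

For a prime divisor $E$ over $X$ and a rational $m$-canonical form $\eta$, put
\[
a_E(\eta):=\ord_E(\eta)+m .
\]
We say that $\eta$ is \emph{logarithmic along $E$} if $a_E(\eta)\geq0$. We use two standard facts.
\begin{itemize}
\item Let $\pi\colon X'\to X$ be a log resolution with reduced exceptional divisor $\Delta$, and let $U\subset X$ be open. A form in $H^0(U,mK_X)$ is logarithmic along every divisor over $U$ if and only if it is a section of $m(K_{X'}+\Delta)$ on $\pi^{-1}(U)$.
\item Let $f\colon Y\to X$ be finite and surjective, and let $E'$ be a prime divisor over $Y$. Then $\ord_{E'}$ restricts to $e\cdot\ord_E$ for a prime divisor $E$ over $X$, which is centered at $0$ exactly when $E'$ is. The Hurwitz formula gives
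\begin{equation}\label{eq:hurwitz}
a_{E'}(f^*\eta)=e\cdot a_E(\eta).
\end{equation}
\end{itemize}

\begin{defn}[cf. \cite{Ful}]\label{def:lambda}
Let $\Gamma_m(X)\subset H^0(X,mK_X)$ be the module of forms that are logarithmic along every divisor whose center is not $\{0\}$. Let $\Gamma^0_m(X)$ be the submodule of forms that are logarithmic along every divisor over $X$. We set
\[
\lambda_m(X):=\dim_\C\Gamma_m(X)/\Gamma_m^0(X),\qquad
\Vol(X):=\limsup_{m\to\infty}\frac{\lambda_m(X)}{m^n/n!}.
\]
\end{defn}

\begin{rem}\label{rem:lambda}
(1) The first fact gives $\lambda_m(X)=\dim H^1_{\{0\}}(X,\pi_*\sO_{X'}(m(K_{X'}+\Delta)))$. If $X$ is algebraic, then $\Vol(X)$ is thus the local volume of $K_{X'}+\Delta$ in the sense of Fulger. It is finite by \cite[Section 1.1]{Ful}, where the singularity is not assumed to be isolated.

(2) Suppose that $rK_X$ is Cartier, with generator $\omega$. Then $a_E(\omega)/r$ is the log discrepancy of $E$. Hence $\lambda_r(X)>0$ if the non-log-canonical locus of $X$ is $\{0\}$.
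\end{rem}

\section{A bound for the degree}

The goal of this section is Theorem \ref{intro:degree}. As in \cite[Theorem 3.3]{Zha}, the constant comes from adjunction to an exceptional divisor. Since $K_X$ need not be $\Q$-Cartier, we replace the log canonical modification by a minimal model of a perturbed pair. We need the following two results.

\begin{thm}[{\cite[Theorem 1.3]{HMX}}]\label{thm:hmx}
For each $k\geq1$ there is $v_k>0$ such that $\vol(K_V+\Theta)\geq v_k$ for every $k$-dimensional complex projective log canonical pair $(V,\Theta)$ with $K_V+\Theta$ big and with coefficients in $\{1-1/j\mid j\geq1\}\cup\{1\}$.
\end{thm}

\begin{thm}[{\cite[Theorems A and B]{LM}}]\label{thm:mmp}
Let $(X',\Theta)$ be a $\Q$-factorial klt pair with rational coefficients, projective and birational over a singularity $X$. Then $(X',\Theta)$ has a $\Q$-factorial minimal model $X'\dashrightarrow W$ over $X$, and an ample model $W\to W^c$ over $X$.
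\end{thm}

One form with a non-logarithmic pole produces many.

\begin{prop}\label{prop:forms}
Let $X$ be an $n$-dimensional singularity with $\lambda_r(X)>0$, and let $0<\alpha<1$. There is a prime divisor $E$ over $X$ with the following property. For every $C>0$ there are vector subspaces $U_m\subset\Gamma_m(X)$ such that $a_E(\eta)<-C$ for all nonzero $\eta\in U_m$, and
\[
\liminf_{m\to\infty}\frac{\dim U_m}{m^n/n!}\geq\frac{\alpha\,v_{n-1}}{r}.
\]
\end{prop}

\begin{proof}
Take a log resolution $X'\to X$ obtained by blowing up centers over the singular locus. Let $\Delta=\sum E_j$ be its reduced exceptional divisor. There is a divisor $G=\sum g_jE_j$ with all $g_j>0$ such that $-G$ is ample over $X$.

Choose $\omega\in\Gamma_r(X)\setminus\Gamma_r^0(X)$ and put $a_j=a_{E_j}(\omega)\in\mathbb Z$. Some $a_j$ is negative, and every $E_j$ with $a_j<0$ is centered at $0$. Set
\[
b:=\max_j\frac{-a_j}{rg_j}>0 .
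\]
Fix a rational number $\eps>0$ with $r\eps g_j<1$ and $(1-r\eps g_j)^n\geq\alpha$ for all $j$. The pair $(X',\Delta-\eps G)$ is klt. Put $L=K_{X'}+\Delta-\eps G$, and let $W$ and $W^c$ be the models given by Theorem \ref{thm:mmp}. Push-forwards of divisors are indicated by subscripts.

The multiples of $L$ and of $L_{W^c}$ have the same sections. Hence a form $\sigma\in H^0(X,kK_X)$ satisfies
\begin{equation}\label{eq:sections}
a_{E_j}(\sigma)\geq k\eps g_j
\end{equation}
for all $j$ as soon as it does so for those $E_j$ that are not contracted on $W^c$.

\medskip\noindent\textbf{Step 1.} \emph{The maximum $b$ is attained by a divisor that is not contracted on $W^c$.}

Otherwise there is a rational number $0\leq b'<b$ such that $-a_j\leq rb'g_j$ for every non-contracted $E_j$. For sufficiently divisible $k$, choose $h\in R$ with $\ord_{E_j}(h)=kr(b'+\eps)g_j$ for all $j$. This is possible because $-G$ is ample over $X$. The $kr$-canonical form $h\omega^k$ satisfies \eqref{eq:sections} along the non-contracted divisors, hence along all $E_j$. This says that $b\leq b'$, a contradiction.

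Fix such a divisor $E=E_i$ and put $g=g_i$. Since $a_i\leq-1$, the divisor $E$ lies over $0$. It is therefore a complex projective variety of dimension $n-1$.

\medskip\noindent\textbf{Step 2.} \emph{We have $L_{W^c}^{n-1}\cdot E_{W^c}\geq v_{n-1}$.}

Let $p\colon Z\to X'$ and $q\colon Z\to W$ be a common resolution. Then $q^*L_W\leq p^*L$. Since $-G$ is nef over $X$, the negativity lemma gives $q^*G_W\leq p^*G$. Thus
\[
q^*(K_W+\Delta_W)\leq p^*(K_{X'}+\Delta),
\]
and $(W,\Delta_W)$ is log canonical. Let $V$ be the normalization of $E_W$. By adjunction \cite[Sections 3.3 and 4.1]{Kol}, we have $(K_W+\Delta_W)|_V=K_V+\Theta$, where $(V,\Theta)$ is log canonical with coefficients as in Theorem \ref{thm:hmx}.

The divisor $B=\frac1r\operatorname{div}_{X'}(\omega)+\Delta+bG$ is effective and does not contain $E$. Moreover,
\[
(b+\eps)(K_W+\Delta_W)\sim_\Q bL_W+\eps B_W .
\]
By Step 1, $L_W|_V$ is nef and big. Hence $K_V+\Theta$ is big. On the other hand, $-G$ is $\Q$-linearly equivalent to an effective divisor not containing $E$. So $L_W|_V-(K_V+\Theta)=-\eps G_W|_V$ is $\Q$-effective, and
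\[
L_{W^c}^{n-1}\cdot E_{W^c}=\vol(L_W|_V)\geq\vol(K_V+\Theta)\geq v_{n-1}.
\]

\medskip\noindent\textbf{Step 3.} \emph{Construction of $U_m$.}

Let $V_k$ be a complement of $H^0(\lfloor kL_{W^c}\rfloor-E_{W^c})$ in $H^0(\lfloor kL_{W^c}\rfloor)$. By \eqref{eq:sections} we have $V_k\subset\Gamma_k^0(X)$. Every nonzero $\sigma\in V_k$ has $a_E(\sigma)=\lceil k\eps g\rceil$.

The sheaves $\sO(\lfloor kL_{W^c}\rfloor)/\sO(\lfloor kL_{W^c}\rfloor-E_{W^c})$ have rank one on $E_{W^c}$. They are twists of finitely many sheaves by the powers of an ample Cartier multiple of $L_{W^c}$. Serre vanishing therefore gives
\[
\dim V_k=\frac{L_{W^c}^{n-1}\cdot E_{W^c}}{(n-1)!}\,k^{n-1}+O(k^{n-2}).
\]
Let $U_m\subset\Gamma_m(X)$ be the sum of the spaces $\omega^sV_{m-rs}$ with $m\eps g+C+1\leq s<m/r$. On the nonzero elements of the $s$-th space, $a_E$ takes the value
\[
\lceil(m-rs)\eps g\rceil+sa_i<-C,
\]
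and this value is strictly decreasing in $s$. So the sum is direct, and $a_E<-C$ on $U_m\setminus\{0\}$. Summing the dimensions and using Step 2, we obtain
\[
\dim U_m\geq\frac{v_{n-1}(1-r\eps g)^n}{r}\cdot\frac{m^n}{n!}-O(m^{n-1}).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:degree}
Let $f\colon Y\to X$ be a finite surjective morphism of $n$-dimensional singularities. If $\lambda_r(X)>0$, then $\deg(f)\leq r\Vol(Y)/v_{n-1}$.
\end{thm}

\begin{proof}
Let $f$ correspond to $R\subset S$, and choose a basis $s_1,\dots,s_d\in S$ of $\Frac S$ over $\Frac R$. Fix $0<\alpha<1$, and let $E$ be as in Proposition \ref{prop:forms}. The integral closure in $\Frac S$ of the valuation ring of $E$ is a finite module over that ring. Hence there is $C>0$ with the following property: if $c_i\in\Frac R$ and $\ord_{E'}(\sum c_is_i)\geq0$ for every $E'$ above $E$, then $\ord_E(c_i)\geq-C$ for all $i$.

Take $U_m$ for this $C$. By \eqref{eq:hurwitz} we have a linear map
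\[
U_m^{\oplus d}\longrightarrow\Gamma_m(Y)/\Gamma_m^0(Y),\qquad(\eta_i)\longmapsto\sum s_if^*\eta_i .
\]
We show that it is injective. Write $\eta_i=c_i\eta$, where $\eta$ is a rational $m$-canonical form with $a_E(\eta)=0$. If $\sum s_if^*\eta_i$ is logarithmic along every $E'$ above $E$, then \eqref{eq:hurwitz} and the choice of $C$ give $a_E(\eta_i)=\ord_E(c_i)\geq-C$. So $\eta_i=0$ for all $i$.

It follows that $\Vol(Y)\geq d\alpha v_{n-1}/r$, and we let $\alpha$ tend to $1$.
\end{proof}

\section{Truncations of finite images}

Here we study the images of bounded degree modulo a fixed power of the maximal ideal.

\begin{conv}\label{conv:S}
From now on, $Y=\Spec S$ is an algebraic singularity and $d$ is a positive integer. We write $(S,\n)$ as the completion of $O=\C[y_1,\dots,y_p]/J$ at the origin. Let $\cI_d$ be the set of complete normal local $\C$-subalgebras $(R,\m)$ of $S$ over which $S$ is finite of degree at most $d$. We fix a non-principal ultrafilter $\cU$ on the positive integers. For the use of ultraproducts in the study of sequences of singularities, see \cite{dFM}.
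\end{conv}

\subsection{The trace}

\begin{lem}\label{lem:trace}
Let $R\in\cI_d$, and let $\tau\colon S\to R$ be the trace divided by the degree.
\begin{enumerate}
\item The map $\tau$ is an $R$-linear retraction, and $\tau(\n)\subset\m$.
\item Every $y\in\n$ is a root of a monic polynomial of degree $d$ whose other coefficients lie in $\m$.
\item We have $\n^d\subset\m S$, and $\dim R/\m^j\leq\dim S/\n^{dj}$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $R$ is complete, its integral closure in a Galois closure of $\Frac S$ is local. All conjugates of $y\in\n$ lie in the maximal ideal of this ring. As $R$ is normal, the non-leading coefficients of the characteristic polynomial of $y$ lie in $\m$. This proves (1) and (2).

In characteristic zero, $\n^d$ is generated by the $d$-th powers of elements of $\n$. So (2) gives $\n^d\subset\m S$. Finally, $R/\m^j\to S/\m^jS$ is injective by (1).
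\end{proof}

The next lemma is the finite-dimensional case of a well-known descent principle (cf. \cite{Bui}).

\begin{lem}\label{lem:descent}
Let $K\supset\C$ be an algebraically closed field and let $B$ be a finite-dimensional $K$-algebra. If every $\C$-derivation of $K$ extends to a derivation of $B$, then $B\cong B_0\otimes_\C K$ for some $\C$-algebra $B_0$.
\end{lem}

\begin{proof}
Put $N=\dim_KB$. A basis of $B$ determines a $K$-point $x$ of the affine space of bilinear products on $\C^N$, on which $\GL_N$ acts. Let $Z$ be the smallest closed subvariety defined over $\C$ that contains $x$. Then $x$ lies over the generic point of $Z$, and the vectors $D(x)$, for $\C$-derivations $D$ of $K$, span the tangent space of $Z$ at $x$.

In the chosen basis, an extension of $D$ to $B$ has the form $D+\Lambda$ with $\Lambda\in\mathfrak{gl}_N(K)$. The Leibniz rule says that $D(x)+\Lambda\cdot x=0$. Thus $Z$ is tangent at $x$ to the orbit of $x$. By generic smoothness, the closure of $\GL_N\cdot Z$ has the same dimension as the orbit of a general point $z\in Z(\C)$. That orbit is therefore open in this closure. It meets $Z$, so it contains $x$.
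\end{proof}

\begin{prop}\label{prop:trunc}
For each $j\geq1$, the algebras $R/\m^j$ with $R\in\cI_d$ fall into finitely many isomorphism classes.
\end{prop}

\begin{proof}
Suppose that $(R_k,\m_k)\in\cI_d$ give pairwise non-isomorphic algebras $R_k/\m_k^j$. Let $K$ be the ultrapower of $\C$. Let $B'$ and $B$ be the ultraproducts of the $R_k/\m_k^{j+1}$ and of the $R_k/\m_k^j$. By Lemma \ref{lem:trace}, these are finite-dimensional local $K$-algebras, and $B=B'/\m_{B'}^j$.

Put $T=S/\n^{d(j+1)}$. Its ultrapower is $T_K=T\otimes_\C K$. Let $\fa\subset T_K$ be the ultraproduct of the ideals $\m_kT$. For $i\leq j+1$, the ring $T_K/\fa^i$ is the ultraproduct of the $S/\m_k^iS$. Given a $\C$-derivation $D$ of $K$, consider
\[
B'\longrightarrow T_K/\fa^{j+1}\xrightarrow{\ 1\otimes D\ }T_K/\fa^j\xrightarrow{\ \tau\ }B,
\]
where $\tau$ is induced by the normalized traces. The composite is a derivation extending $D$. By Lemma \ref{lem:trace}(1), it sends $\m_{B'}$ into $\m_B$. Hence it kills $\m_{B'}^j$ and induces a derivation of $B$.

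By Lemma \ref{lem:descent}, $B\cong B_0\otimes_\C K$. By \L o\'s's theorem, $R_k/\m_k^j\cong B_0$ for infinitely many $k$. This is a contradiction.
\end{proof}

\subsection{Limits of images}

\begin{lem}\label{lem:gr}
There is an integer $\rho$ such that, for every $R\in\cI_d$, the standard graded algebra $\gr_\m R$ is defined by relations of degree at most $\rho$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:trace}, $\m$ has generators $h_1,\dots,h_e$ with $e$ independent of $R$. Put $\fa=\m S$, and regard $\gr_\fa S$ as a graded module over $\C[Z_1,\dots,Z_e]$, with $Z_i$ acting through $h_i$. Since $\n^{2d}\subset\fa^2$, this module does not change if we replace the $h_i$ by polynomials in $y$ of degree less than $2d$ that agree with them modulo $\n^{2d}$.

The tuples $h$ of such polynomials with $\n^d\subset(h)S\subset\n$ form a constructible set. By generic flatness, it is a finite union of affine varieties $\Spec A$ such that the associated graded ring of the ideal $(h)+(y)^d$ of $O\otimes A$ is flat over $A$. The formation of this ring then commutes with passage to fibers. It is a finite graded $A[Z]$-module, and a presentation of it specializes to every fiber. Thus $\Tor_1^{\C[Z]}(\gr_\fa S,\C)$ lies in degrees bounded independently of $R$.

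The same holds for $\gr_\m R$, which is a direct summand of $\gr_\fa S$ by Lemma \ref{lem:trace}(1).
\end{proof}

\begin{prop}\label{prop:limit}
Suppose that $\cI_d$ contains infinitely many isomorphism classes. Then there are a complete Noetherian local $\C$-algebra $(R_0,\m_0)$ with residue field $\C$, and rings $(R_k,\m_k)\in\cI_d$ for $k\geq1$, such that
\begin{enumerate}
\item every $R_k$ has the same Hilbert function as $R_0$;
\item the numbers $\ell_k:=\sup\{j\mid R_k/\m_k^j\cong R_0/\m_0^j\}$ are finite and tend to infinity.
\end{enumerate}
\end{prop}

\begin{proof}
Take pairwise non-isomorphic rings $R_k\in\cI_d$. By Proposition \ref{prop:trunc} and a diagonal argument, we may assume that for each $j$ there is an algebra $B_j$ with $R_k/\m_k^j\cong B_j$ for all large $k$. Choose identifications of $B_j$ with the $j$-th truncation of $B_{j+1}$, and put $R_0=\varprojlim B_j$. Then $\ell_k\to\infty$.

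By Lemma \ref{lem:gr}, $\gr_{\m_k}R_k$ is determined by $R_k/\m_k^{\rho+1}$. So the Hilbert function of $R_k$ is independent of $k$ for large $k$, and it must be that of $R_0$.

Suppose that $\ell_k=\infty$. The sets of isomorphisms $R_k/\m_k^j\to R_0/\m_0^j$ form an inverse system of nonempty torsors under algebraic groups. Their images at a fixed level form a descending chain of closed cosets, which stabilizes. So the inverse limit is nonempty, and $R_k\cong R_0$. This happens for at most one $k$. It remains to discard finitely many terms.
\end{proof}

\section{Taylor expansions over valued fields}

The tools of this section turn a sequence as in Proposition \ref{prop:limit} into a deformation equipped with a derivation.

\begin{conv}
Let $P=\C[[z_1,\dots,z_e]]$, with maximal ideal $\M$, and let $(\ell_k)$ be a sequence of positive integers tending to infinity. A \emph{valued point} consists of
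\begin{itemize}
\item an algebraically closed field $\F\supset\C$, complete for a nontrivial real valuation $v$ that is trivial on $\C$, and
\item a vector $\gamma\in\F^e$ with $v(\gamma_i)\geq1$ for all $i$.
\end{itemize}
We write $\Fo$ for the valuation ring. The \emph{Taylor expansion} at $\gamma$ is the homomorphism
\[
P\longrightarrow\Fo[[u_1,\dots,u_e]],\qquad h\longmapsto\hat h:=h(\gamma+u).
\]
We use it to regard $\Fo[[u]]$ as a $P$-algebra. It commutes with partial derivatives, and
\begin{equation}\label{eq:taylor}
h\in\M^j\ \Longrightarrow\ v(\text{coefficient of $u^\beta$ in $\hat h$})\geq j-|\beta| .
\end{equation}
\end{conv}

\subsection{Detecting the order of an element}

\begin{lem}\label{lem:flat}
For every valued point and every field extension $\kappa$ of $\F$, the Taylor expansion $P\to\kappa[[u]]$ is flat.
\end{lem}

\begin{proof}
Let $\fq$ be the kernel of $h\mapsto h(\gamma)$. Then $P_\fq\to\kappa[[u]]$ is a local homomorphism. By the Jacobian criterion for power series rings in characteristic zero \cite[\S30]{Mat}, a regular system of parameters of $P_\fq$ has linearly independent gradients at $\gamma$. Its image in $\kappa[[u]]$ is therefore a regular sequence. The local criterion for flatness now applies.
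\end{proof}

\begin{lem}\label{lem:detect}
Let $N$ be a finite $P$-module and let $\nu_k\in\M^{\ell_k}N\setminus\M^{\ell_k+1}N$. After passing to a subsequence, there are a valued point, an integer $M_0$, and an $\F$-linear map
\[
\chi\colon N\otimes_P\F[u]/(u)^{M_0}\longrightarrow\F
\]
such that $v(\chi(\nu_k\otimes1))\leq\ell_k+O(1)$.
\end{lem}

\begin{proof}
By primary decomposition, $N$ embeds in a finite direct sum of quotients of $N$, each with a single associated prime. By the Artin--Rees lemma, after passing to a subsequence, there are one such quotient $N_1$ and a constant $C$ such that the image $\bar\nu_k$ of $\nu_k$ lies in $\M^{\ell_k}N_1\setminus\M^{\ell_k+C}N_1$. In particular, $N_1$ does not have finite length.

Let $x_1,\dots,x_c$ generate a minimal reduction of the maximal ideal of $\bar P=P/\Ann N_1$, and put $A=\C[[x_1,\dots,x_c]]\subset\bar P$. Then $c\geq1$, the ring $\bar P$ is finite over $A$, and $N_1$ is a torsion-free $A$-module. Embed $N_1$ in a finite free $A$-module and apply the Artin--Rees lemma again. After passing to a further subsequence, we find an $A$-linear map $\chi_0\colon N_1\to A$ with
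\[
\ord\chi_0(\bar\nu_k)\leq\ell_k+O(1),
\]
where $\ord$ is the order of a power series.

Extend $\ord$ to a valuation $v$ on an algebraic closure of $\Frac A$, and let $\F$ be the completion. The algebra $\bar P\otimes_A\F$ is a finite product of local Artinian $\F$-algebras $B$, and $N_1\otimes_A\F$ is the sum of the modules $N_1\otimes_PB$. Passing to a subsequence once more, we find one factor $B$ such that the restriction of $\chi_0\otimes1$ to $N_1\otimes_PB$ sends $\bar\nu_k\otimes1$ to an element of valuation at most $\ell_k+O(1)$.

Let $\gamma_i\in\F$ be the residue of $z_i$ in $B$. Since $(x)$ is a reduction, $z_i$ satisfies in $\bar P$ an equation $z_i^b+a_1z_i^{b-1}+\dots+a_b=0$ with $a_j\in(x)^jA$. Hence $v(\gamma_i)\geq1$. Choose $M_0$ with $(z-\gamma)^{M_0}=0$ in $B$. Then $P\to B$ is the composite of the Taylor expansion with
\[
\F[u]/(u)^{M_0}\longrightarrow B,\qquad u\longmapsto z-\gamma .
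\]
Indeed, the two maps agree on polynomials, and both are continuous for the $\M$-adic topology on $P$ and the norm topology on the finite-dimensional $\F$-vector space $B$. We take for $\chi$ the composite $N\otimes_P\F[u]/(u)^{M_0}\to N_1\otimes_PB\to\F$.
\end{proof}

\subsection{A derivation in the limit}

Fix a valued point. For a field $\kappa\supset\C$, let $H=\kappa[[t^{\R_{\geq0}}]]$ be the valuation ring of series $\sum_{a\geq0}c_at^a$ with real exponents and well-ordered support. Let $H_+$ be its maximal ideal. The map
\[
D\colon\sum c_at^a\longmapsto\sum a\,c_at^a
\]
is a $\kappa$-derivation of $H$ with $D(H)\subset H_+$.

\begin{lem}\label{lem:hahn}
There are a field extension $\kappa$ of $\F$ and a homomorphism of $\Fo$-algebras $\psi\colon\prod_k\Fo\to H=\kappa[[t^{\R_{\geq0}}]]$ such that
\[
\ord_t\psi\bigl((a_k)_k\bigr)=\lim_{\cU}\frac{v(a_k)}{\ell_k}\in[0,\infty].
\]
\end{lem}

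\begin{proof}
The right-hand side defines a real valuation on the fraction field of the quotient of $\prod_k\Fo$ by the prime ideal where it is infinite. It is trivial on the diagonal copy of $\F$. Extend it to an algebraic closure $\Omega$.

A maximal subfield $\kappa\supset\F$ of the valuation ring of $\Omega$ maps isomorphically onto the residue field. The value group $\Sigma\subset\R$ is divisible and lifts to a subgroup $t^\Sigma$ of $\Omega^\times$. Then $\Omega$ is an immediate extension of $\kappa(t^\Sigma)$. In residue characteristic zero, maximal immediate extensions are unique \cite{Kap}. So $\Omega$ embeds, as a valued field over $\kappa(t^\Sigma)$, in the series field $\kappa((t^\Sigma))$.
\end{proof}

We apply $\psi$ coefficientwise to sequences of power series, and to sequences of polynomials of bounded degree. Let $R_k\in\cI_d$, and let $\theta_k\colon P\to R_k$ be surjections. Define
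\[
\cR_j:=H\otimes_{\prod\Fo}\prod_k\bigl(R_k\otimes_P\Fo[u]/(u)^j\bigr).
\]
The next proposition uses that all the $R_k$ lie in the same ring $S$.

\begin{prop}\label{prop:derivation}
For every $M\geq1$ there is a derivation $\delta\colon\cR_{M+1}\to\cR_M$ that extends $D$ and has image in $H_+\cR_M$.
\end{prop}

\begin{proof}
Let $S_{k,j}=S\otimes_P\Fo[u]/(u)^j$, where $P$ acts on $S$ through $\theta_k$, and put $\cS_j=H\otimes_{\prod\Fo}\prod_kS_{k,j}$. The normalized traces induce an $\cR_j$-linear retraction $\tau\colon\cS_j\to\cR_j$.

\begin{cl}
There is an ideal $\fa\subset O\otimes_\C H$ such that $\cS_j=(O\otimes_\C H)/\fa^j$ for all $j\leq M+1$.
\end{cl}

\begin{proof}[Proof of Claim]
Put $\widetilde S=\varprojlim_i\bigl((S/\n^i)\otimes_\C\Fo\bigr)=\Fo[[y]]/(J)$. Since $S$ is finite over $P$, we also have $\widetilde S=S\otimes_P\Fo[[z]]$. The substitution $z=\gamma+u$ identifies $\Fo[[z]]$ with $\Fo[[u]]$, and so
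\[
S_{k,j}=\widetilde S/(\theta_k(z)-\gamma)^j .
\]

Take the monic equation of $y_i$ over $R_k$ given by Lemma \ref{lem:trace}(2), lift its non-leading coefficients to $\M$, and evaluate them at $\gamma$. We obtain a monic polynomial $q_{k,i}\in\Fo[y_i]$ of degree $d$ that vanishes in $S_{k,1}$. Its non-leading coefficients have positive valuation. By Weierstrass division,
\[
\widetilde S/(q_{k,1}^{M+1},\dots,q_{k,p}^{M+1})=(O\otimes_\C\Fo)/(q_{k,1}^{M+1},\dots,q_{k,p}^{M+1}).
\]
In this ring, represent $\theta_k(z_i)-\gamma_i$ by a polynomial $g_{k,i}$ of degree less than $d(M+1)$ in each variable. Let $\fa_k\subset O\otimes\Fo$ be generated by all the $q_{k,i}$ and $g_{k,i}$. In the displayed ring, the $q_{k,i}$ lie in the ideal generated by the $g_{k,i}$. Hence
\[
S_{k,j}=(O\otimes_\C\Fo)/\fa_k^j\qquad(j\leq M+1).
\]

This presents $S_{k,j}$ as a quotient of the free $\Fo$-module on the monomials $y^\beta$ with all $\beta_i<d(M+1)$, by a number of relations independent of $k$. Such presentations commute with the product over $k$ and with base change to $H$. So we can take for $\fa$ the ideal generated by the polynomials $\psi((q_{k,i})_k)$ and $\psi((g_{k,i})_k)$.
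\end{proof}

The derivation $1\otimes D$ of $O\otimes_\C H$ maps $\fa^{M+1}$ into $\fa^M$, and its image lies in $O\otimes_\C H_+$. The composite
\[
\cR_{M+1}\longrightarrow\cS_{M+1}\xrightarrow{\ 1\otimes D\ }\cS_M\xrightarrow{\ \tau\ }\cR_M
\]
has the required properties.
\end{proof}

\section{Proof of the main theorem}

We now prove Theorem \ref{intro:finite} and deduce Theorem \ref{intro:main}.

\begin{thm}\label{thm:finite}
In the setting of Convention \ref{conv:S}, the set $\cI_d$ contains only finitely many isomorphism classes of $\C$-algebras.
\end{thm}

\begin{proof}
Suppose not, and take $R_0$, $R_k$ and $\ell_k$ as in Proposition \ref{prop:limit}. We discard finitely many $k$ whenever necessary.

\medskip\noindent\textbf{Step 1.} \emph{Equations for $R_k$.}

Write $R_0=P/I_0$. Choose $F_1,\dots,F_s\in I_0$ whose initial forms generate the ideal of initial forms of $I_0$. Let $F$ be the column vector of the $F_i$, and let $\rho$ be an upper bound for their orders.

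Lift an isomorphism $R_0/\m_0^{\ell_k}\cong R_k/\m_k^{\ell_k}$ to a surjection $\theta_k\colon P\to R_k$, with kernel $I_k$. Then $I_k+\M^{\ell_k}=I_0+\M^{\ell_k}$. So there is a vector $\eps_k\in\M^{\ell_k}P^s$ such that the entries of $F-\eps_k$ lie in $I_k$. They have the same initial forms as the $F_i$. Since $R_k$ and $R_0$ have the same Hilbert function, these forms generate the ideal of initial forms of $I_k$. Consequently,
\begin{equation}\label{eq:standard}
I_k=(F-\eps_k),\qquad I_k\cap\M^{\ell_k}\subset\M^{\ell_k-\rho}\,(F-\eps_k),
\end{equation}
where $(F-\eps_k)$ is the ideal generated by the entries.

\medskip\noindent\textbf{Step 2.} \emph{The leading term of $\eps_k$ cannot be removed.}

Let $N'\subset P^s$ be generated by $I_0P^s$ and the vectors $\partial F/\partial z_i$, and put $N=P^s/N'$. We claim that the class $\nu_k\in N$ of $\eps_k$ does not lie in $\M^{\ell_k+1}N$.

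Suppose that it does. By the Artin--Rees lemma, there is a constant $C$, independent of $k$, such that
\[
\eps_k\equiv\sum_ib_i\frac{\partial F}{\partial z_i}+cF\pmod{\M^{\ell_k+1}},
\]
where the $b_i$ and the entries of the $s\times s$ matrix $c$ lie in $\M^{\ell_k-C}$. Define $\theta'\colon P\to R_k$ by $\theta'(z_i)=\theta_k(z_i-b_i)$. For large $k$ this map is surjective, and $2(\ell_k-C)\geq\ell_k+1$. Using $\theta_k(F)=\theta_k(\eps_k)$, we find, modulo $\m_k^{\ell_k+1}$,
\[
\theta'(F)\equiv\theta_k\Bigl(\eps_k-\sum_ib_i\frac{\partial F}{\partial z_i}\Bigr)\equiv\theta_k(cF)=\theta_k(c\,\eps_k)\equiv0 .
\]
So $\theta'$ induces a surjection $R_0/\m_0^{\ell_k+1}\to R_k/\m_k^{\ell_k+1}$. Both sides have the same length, and this contradicts the definition of $\ell_k$.

\medskip\noindent\textbf{Step 3.} \emph{Passage to the limit.}

Apply Lemma \ref{lem:detect} to the $\nu_k$ and reindex the subsequence. We obtain a valued point, an integer $M_0$ and a linear form $\chi$. We view $\chi$ as a linear form on $(\F[u]/(u)^{M_0})^s$, and rescale it so that its coefficients lie in $\Fo$. Take $\kappa$, $H$ and $\psi$ as in Lemma \ref{lem:hahn}, and extend $\chi$ linearly over $\kappa$ and over $H$. Write $\partial_i=\partial/\partial u_i$. By construction, $\chi$ vanishes on the submodule
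\[
Q:=\sum_i\kappa[[u]]\,\partial_i\hat F+\bigl((\hat F)+(u)^{M_0}\bigr)\,\kappa[[u]]^s
\]
of $\kappa[[u]]^s$.

By \eqref{eq:taylor}, every coefficient of $\psi((\hat\eps_k)_k)$ has $t$-order at least $1$. Write
\[
\psi\bigl((\hat\eps_k)_k\bigr)=t\eta,\qquad\eta\in H[[u]]^s,
\]
and let $\eta_0\in\kappa[[u]]^s$ be the coefficient of $t^0$ in $\eta$. Since $v(\chi(\hat\eps_k))\leq\ell_k+O(1)$, the element $t\chi(\eta)$ has $t$-order at most $1$. So $\chi(\eta_0)\neq0$, and
\begin{equation}\label{eq:notin}
\eta_0\notin Q .
\end{equation}
By \eqref{eq:standard}, the rings of Proposition \ref{prop:derivation} are
\[
\cR_j=H[[u]]\big/\bigl((u)^j+(\hat F-t\eta)\bigr).
\]
Note that the coefficients of $\hat F$ lie in $\Fo\subset\kappa$, so they do not involve $t$.

\medskip\noindent\textbf{Step 4.} \emph{If a row vector $\sigma$ over $\kappa[[u]]$ satisfies $\sigma\hat F=0$, then $\sigma\eta_0\in(\hat F)$.}

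By Lemma \ref{lem:flat}, we may assume that $\sigma=\hat\xi$ for a row vector $\xi$ over $P$ with $\xi F=0$. Then $\xi\eps_k=-\xi(F-\eps_k)$ lies in $I_k\cap\M^{\ell_k}$. By \eqref{eq:standard},
\[
\xi\eps_k=h_k(F-\eps_k)
\]
for a row vector $h_k$ with entries in $\M^{\ell_k-\rho}$. By \eqref{eq:taylor}, $\psi((\hat h_k)_k)=th$ for a row vector $h$ over $H[[u]]$. Therefore $t\sigma\eta=th(\hat F-t\eta)$. Comparing the coefficients of $t^1$ proves the assertion.

\medskip\noindent\textbf{Step 5.} \emph{The contradiction.}

By the Artin--Rees lemma in $\kappa[[u]]$, there is $M\geq M_0$ such that
\begin{equation}\label{eq:AR}
(u)^M\cap(\hat F)\subset(u)^{M_0}(\hat F).
\end{equation}
Let $\delta\colon\cR_{M+1}\to\cR_M$ be given by Proposition \ref{prop:derivation}. Represent $\delta(u_i)$ by a polynomial $b_i$ with coefficients in $H_+$. Apply $\delta$ to the relation $\hat F-t\eta=0$ in $\cR_{M+1}$, and let $D$ act coefficientwise. Since $D\hat F=0$ and $Dt=t$, we get
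\[
-t\eta-t\,D\eta+\sum_ib_i\,(\partial_i\hat F-t\,\partial_i\eta)\equiv c\,(\hat F-t\eta)\pmod{(u)^M}
\]
for some $s\times s$ matrix $c$ over $H[u]$.

Let $c_0$ and $c_1$ be the coefficients of $t^0$ and $t^1$ in $c$, and let $b_{i,1}$ be the coefficient of $t^1$ in $b_i$. The terms $t\,D\eta$ and $tb_i\,\partial_i\eta$ involve only exponents greater than $1$. The coefficients of $t^0$ and $t^1$ therefore give
\begin{align}
c_0\hat F&\equiv0\pmod{(u)^M},\label{eq:t0}\\
\eta_0&\equiv\sum_ib_{i,1}\,\partial_i\hat F-c_1\hat F+c_0\eta_0\pmod{(u)^M}.\label{eq:t1}
\end{align}
By \eqref{eq:t0} and \eqref{eq:AR}, each row of $c_0$ is congruent modulo $(u)^{M_0}$ to a row vector $\sigma$ with $\sigma\hat F=0$. Step 4 then shows that $c_0\eta_0\in Q$. Now \eqref{eq:t1} gives $\eta_0\in Q$, which contradicts \eqref{eq:notin}.
\end{proof}

\begin{thm}\label{thm:main}
Let $Y$ be an algebraic singularity and let $r\geq1$. Up to isomorphism, only finitely many singularities $X$ with $\lambda_r(X)>0$ admit a finite surjective morphism $Y\to X$. These include all finite images $X$ of $Y$ such that $rK_X$ is Cartier and the non-log-canonical locus of $X$ is $\{0\}$.
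\end{thm}

\begin{proof}
By Remark \ref{rem:lambda}(1), $\Vol(Y)$ is finite. So Theorem \ref{thm:degree} bounds the degree of $Y\to X$ in terms of $Y$ and $r$, and Theorem \ref{thm:finite} applies. The last sentence follows from Remark \ref{rem:lambda}(2).
\end{proof}

Taking $r=1$ answers Question \ref{q:main}.

\section{Examples}

We close by showing that the conditions on the target and on the characteristic cannot be dropped. Germs are tacitly completed.

\begin{eg}
Let $Y$ be the cone over a smooth projective curve $C$ with respect to an ample line bundle $L$. The quotient $X_k=Y/\mu_k$ is the cone with respect to $L^{\otimes k}$, and the $X_k$ are pairwise non-isomorphic.
\begin{enumerate}
\item If $C$ has genus one, every $X_k$ is Gorenstein and log canonical. So Theorem \ref{thm:main} does not extend to log canonical targets.
\item If $C$ has genus at least two and $L=K_C$, then $X_k$ is $\Q$-Gorenstein of index $k$ and is not log canonical. So $r$ has to be fixed.
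\end{enumerate}
\end{eg}

\begin{eg}
Let $Y_0$ be an isolated Gorenstein singularity that is not log canonical, and let $A_k=\C^2/\mu_{k+1}$ be the Du Val singularity. Then $Y_0\times\C^2$ is a finite cover of every $Y_0\times A_k$. These targets are Gorenstein, and their non-log-canonical loci $\{0\}\times A_k$ distinguish them. So the non-log-canonical point in Theorem \ref{thm:main} has to be isolated.
\end{eg}

\begin{eg}
Theorem \ref{thm:finite} fails for non-normal targets, as the subrings $\C[[x,y^2,y^{2k+1}]]$ of $\C[[x,y]]$ show. It also fails in characteristic two. There, a power series ring in two variables has involutions whose rings of invariants form infinitely many isomorphism classes \cite{Art75}.
\end{eg}

\begin{rem}
We used that $Y$ is algebraic in Proposition \ref{prop:derivation} and for the finiteness of $\Vol(Y)$. We do not treat non-algebraic sources, which are necessarily non-isolated.
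\end{rem}

\end{document}
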